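\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Two}{\textsc{Two-Choice}}
\newcommand{\DCh}{$d$-\textsc{Choice}}
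\newcommand{\Qu}{\textsc{Quantile}}
\allowdisplaybreaks

\title{Balanced Allocations in Batches:\\ Sharp Constants and a Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of $m$ balls into $n$ bins in batches of size $b$, where each ball sees only the loads at the start of its batch. The gap is the difference between the maximum and the average load.

Los and Sauerwald~\cite{LS22} stated a gap bound of $O(b/n+\log n)$ for $n\le b\le n^3$, for weighted balls and a class of processes that contains \Two. We strengthen this result in three directions.
\begin{enumerate}
\item For every $b\ge1$ and every process in the class whose probability vector $p$ is non-decreasing, any two loads differ by at most $b(p_n-p_1)+O(\sqrt{(b/n)\log n}+\log n)$ with high probability. The leading constant is optimal for every $p$.
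\item Without monotonicity the bound of~\cite{LS22} is false, and we determine the correct one. If each of the $k$ heaviest bins is individually disfavored, the worst-case gap is $\Theta((b/n)\log(2n/k)+\log n)$ for every $b\ge1$.
\item We find the leading constant of the gap for $m\gg b^2/n$. For \Two{} it has a phase transition: the gap is $(2/3+o(1))\,b/n$ if $n\log n\ll b\ll n^3$, and $(1/2+o(1))\,b/n$ if $b\gg n^3$. We also obtain the constants of the $(1+\beta)$, \Qu{} and \DCh{} processes.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Motivation.} The \Two{} process places each ball in the lighter of two random bins. With up-to-date load information, its gap is $\log_2\log n+O(1)$ for any number of balls~\cite{ABKU99,BCSV06}. In a parallel system, loads are refreshed only from time to time. The bins that were light at the last refresh then attract too many balls and become the heavy ones, an effect that Mitzenmacher~\cite{M00} called herd behavior. We ask exactly how large a gap this creates when loads are refreshed once every $b$ balls. Throughout, $L:=b/n$.

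\medskip\noindent
\textbf{Related Work.} Berenbrink, Czumaj, Englert, Friedetzky and Nagel~\cite{BCE12} introduced the batched setting and proved an $O(\log n)$ gap for \Two{} with $b=n$.

The closest work to ours is that of Los and Sauerwald~\cite{LS22}, which builds on the hyperbolic cosine potential of Peres, Talwar and Wieder~\cite{PTW15}. It allows random weights and any process that satisfies a prefix-sum condition $\cC_1$ and a boundedness condition $\cC_2$. For these it proves an $O(L\log n)$ gap for $b\ge n$ (see also~\cite{LS24}). Its main theorem states an $O(L+\log n)$ gap for $n\le b\le n^3$. Batch sizes outside this interval, and bounds fine enough to compare different processes, are posed there as open problems.

The same authors later found the order of the gap of \Two{} for a range of batch sizes $b\le n\log n$~\cite{LS23a}. They also showed that a tuned $(1+\beta)$-process has gap $O(\sqrt{L\log n})$ for $2n\log n\le b\le n^3$~\cite{LS23b}. None of these results determines a leading constant.

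\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
\textbf{Process}&\textbf{Batch Size}&\textbf{Weights}&\textbf{Gap}&\textbf{Reference}\\\hline
$\cC_1,\cC_2$&$b\ge n$&random&$O(L\log n)$&\cite{LS22}\\
$\cC_1,\cC_2$, monotone&$n\le b\le n^3$&random&$O(L+\log n)$&\cite{LS22}\\
\Two&$n\le b\le n\log n$&unit&$\Theta\big(\frac{\log n}{\log((4/L)\log n)}\big)$&\cite{LS23a}\\\hline
$\cC_1,\cC_2$, monotone&$b\ge1$&random&$\le b(p_n-p_1)+O(\sqrt{L\log n}+\log n)$&Cor~\ref{cor:mono}\\
$(1+\beta)$, any $\beta$&$b\ge1$&random&$O(\beta L+\frac{\log n}{\beta})$&Cor~\ref{cor:mono}\\
$\cC_1,\cC_2,\cP_k$&$b\ge1$&random&$O(L\log\frac{2n}k+\log n)$, tight&Thm~\ref{thm:general}\\\hline
\Two&$n\le b\ll n^3$&unit&$\sim g+\frac23L$&Thm~\ref{thm:two}\\
$(1+\beta)$&$n\log n\ll b\ll n^3$&random&$\sim(\frac\beta2+\frac{\beta^2}6)L$&Thm~\ref{thm:main}\\
$(1+\beta)$&$b\gg n^3$&random&$\sim\frac\beta2L$&Thm~\ref{thm:main}\\
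\Qu$(\delta)$&$b\gg n\log n$&random&$\sim\frac12L$&Thm~\ref{thm:quantile}\\
\DCh, $d\ge3$&$b\gg n\log n$&random&$\sim c_dL$&Thm~\ref{thm:dchoice}\\\hline
\end{tabular}
\caption{Earlier bounds (top), our bounds for all $m$ (middle), and our asymptotics for $m\gg b^2/n$ (bottom). Here $L=b/n$, and $g$ is defined in Theorem~\ref{thm:two}. The second row is stated in~\cite{LS22} without monotonicity; see Section~\ref{sec:lower}.}\label{tab}
\end{table}

\medskip\noindent
\textbf{Our Results.} We first remove both restrictions on $b$ from the main theorem of~\cite{LS22}. For non-decreasing probability vectors, we bound the difference between the maximum and the minimum load. The term $O(L)$ becomes $b(p_n-p_1)$, which the first batch already attains. The proof uses a single exponential potential in which every load is shifted according to its rank.

Next we show that $\cC_1$ and $\cC_2$ alone do not imply an $O(L+\log n)$ gap. There is a fixed vector that satisfies both and has gap $\Omega(L\log n)$, so \cite[Theorem~5.1]{LS22} needs an additional hypothesis. Its consequences for \Two, $(1+\beta)$ and \Qu{} are not affected. We give the tight bound in terms of the number of heaviest bins that are individually disfavored.

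Our main result is the exact long-run gap. For \Two{} with $m\gg b^2/n$,
\[
\frac{\Gap(m)}{b/n}\ \longrightarrow\ \begin{cases}2/3&\text{if } n\log n\ll b\ll n^3,\\ 1/2&\text{if } b\gg n^3,\end{cases}
\]
in probability, for every admissible weight distribution. At $b=\Theta(n^3)$, the fluctuation of a load during one batch is comparable to the distance between consecutive sorted loads. Below this threshold we analyze the inversions created by a batch. Above it we compare the process with a Brownian motion reflected in a box. For unit weights we obtain the asymptotics down to $b=n$, where the gap is $(1+o(1))\log n/\log\log n$. The \Qu{} process and \DCh{} with $d\ge3$ have no such transition. We do not determine the constant inside the window $b=\Theta(n^3)$. Table~\ref{tab} lists the results.

\medskip\noindent
\textbf{Organization.} Section~\ref{sec:not} fixes the notation. Sections~\ref{sec:mono} and~\ref{sec:general} prove the upper bounds for all batch sizes. Section~\ref{sec:long} proves the phase transition, and Section~\ref{sec:apps} treats \Qu{} and \DCh. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:concl} some open problems. Auxiliary lemmas are in Appendix~\ref{sec:tools}.

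\section{Notation}\label{sec:not}

\subsection{Basic Notation and Specific Processes}

Our time index $t$ counts \emph{batches}, so $m=tb$. Let $y^t$ be the vector of loads minus the average load after $t$ batches, sorted non-increasingly, with $y^0=0$. Then $\Gap(tb)=y_1^t$, and we set $\rng(y):=y_1-y_n$. The history of the first $t$ batches is $\F^t$.

For $x\in\mathbb R^n$, we write $x^\downarrow$ and $x^\uparrow$ for its non-increasing and non-decreasing rearrangements, $x^\rev$ for its reversal, and $\Pi x$ for its projection onto the vectors with sum zero. A norm without subscript is Euclidean. We always take $n$ sufficiently large. We write $A\ll B$ for $A=o(B)$. We write $o_P(1)$ for a term that tends to $0$ in probability, and $X\sim A$ for $X=(1+o_P(1))A$.

A process is given by a \emph{probability vector} $p$, where $p_i$ is the probability of choosing the bin of rank $i$, that is, the $i$-th heaviest. The standard processes have $p_i=\int_{(i-1)/n}^{i/n}\varphi(u)\,du$ for a density $\varphi$.
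\begin{itemize}\itemsep0pt
\item \DCh{} takes the lightest of $d$ uniform samples, so $\varphi(u)=du^{d-1}$.
\item The $(1+\beta)$-process uses \Two{} with probability $\beta$ and one uniform sample otherwise, so $\varphi(u)=1-\beta+2\beta u$. For $\beta=1$ this is \Two.
\item \Qu$(\delta)$ keeps its first sample unless that sample has rank at most $\delta n\in\mathbb N$, in which case it takes a second one. So $\varphi(u)=\delta+\mathbf 1_{u>\delta}$.
\end{itemize}

\subsection{Classes of Processes}

Below, $\delta\in(0,1)$ and $C>1$ are constants, and $\eps\in(0,1]$. The first two conditions are from~\cite{LS22}.
\begin{itemize}\itemsep0pt
\item \textbf{Condition $\cC_1$:} $\sum_{i\le j}p_i\le(1-\eps)\frac jn$ for $j\le\delta n$, and $\sum_{i\ge j}p_i\ge(1+\frac{\eps\delta}{1-\delta})\frac{n-j+1}n$ for $j>\delta n$.
\item \textbf{Condition $\cC_2$:} $p_i\le C/n$ for all $i$.
\item \textbf{Condition $\cP_k$:} $p_i\le(1-\eps)/n$ for all $i\le k$.
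\item \textbf{Condition $\cM(\eps,\beps)$:} $p$ is non-decreasing, $p_n-p_1\le\beps/n$, and $p_j-p_i\ge\eps/n$ whenever $i\le\delta n$ and $j>(1-\delta)n$.
\end{itemize}
Note that $\cC_1$ implies $\cP_1$. The $(1+\beta)$-process satisfies $\cM(\beta,2\beta)$ with $\delta=1/4$. For constant parameters, \Qu{} satisfies $\cM(1,1)$ and \DCh{} satisfies $\cM(\Omega(1),d)$.

\subsection{Batched Model and Weights}

Weights are independent samples from a fixed distribution $W\ge0$ with $\E W=1$ and $\E e^{\lambda W}<\infty$ for some $\lambda>0$. Let $\sigma^2:=\E W^2\ge1$. Implicit constants may depend on $W$ and on all parameters declared constant.

At the start of a batch the bins are ranked, with ties resolved arbitrarily. The $b$ balls then choose ranks independently according to $p$. This is the model of \cite[Theorem~5.1]{LS22}. In the variant with \emph{random tie-breaking}, which we consider only in Section~\ref{sec:mono}, $p$ is first averaged over each set of equally loaded bins.

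Let $Z_i$ be the weight received by rank $i$ in the batch starting at time $t$. Set $\mu_i:=bp_i-L$ and $\xi^t:=\Pi(Z-bp)$. Then
\begin{equation}\label{eq:step}
y^{t+1}=(y^t+\mu+\xi^t)^\downarrow .
\end{equation}
If $p$ is fixed, the vectors $\xi^t$ are independent and identically distributed.

\begin{lem}\label{lem:noise}
Assume $\cC_2$. There are constants $\alpha_0,Q>0$ such that, given $\F^t$, the vector $\xi=\xi^t$ satisfies for all $i,j$ and $|z|\le\alpha_0$,
\[
\E e^{z\xi_i}\le e^{QLz^2},\qquad \E e^{z(\xi_i-\xi_j)}\le e^{QLz^2},\qquad \E\|\xi\|^2\le\sigma^2b.
\]
If $L=\Omega(\log n)$, then $\E\xi_i^4=O(L^2)$, and each moment of $\|\xi\|_\infty/\sqrt{L\log n}$ is $O(1)$.
\end{lem}
\begin{proof}
By Taylor's theorem, $\E e^{zW}\le1+z+Sz^2$ for $|z|\le\alpha_0$ and suitable constants $\alpha_0,S$. Hence $\E e^{\ip c{Z-bp}}\le\exp(Sb\sum_lp_lc_l^2)$ if $\|c\|_\infty\le\alpha_0$. This gives the first two bounds with $Q=2SC$. The third holds since $\operatorname{Var}Z_i\le\sigma^2bp_i$. The last two claims follow from Markov's inequality with $|z|=\Theta(1/\sqrt L)$ and $|z|=\Theta(\sqrt{(\log n)/L})$, respectively.
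\end{proof}

\section{Analysis of a Rank-Shifted Potential}\label{sec:mono}

In this section and the next, the vector $p$ of each batch may depend on the history.

\begin{thm}\label{thm:mono}
Consider any process that satisfies $\cM(\eps,\beps)$ and $\cC_2$ in every batch, with or without random tie-breaking. The parameters $\eps$ and $\beps$ need not be constant. Let $\ell:=\log(n\beps/\eps)$. There is a constant $K$ such that for all $b\ge1$, $t\ge0$ and $z\ge1$,
\[
\Pr\Big[\rng(y^t)>\beps L+Kz\Big(\sqrt{L\ell}+\frac\ell\eps\Big)\Big]\le n^{-z}.
\]
\end{thm}

\begin{cor}\label{cor:mono}
For all $b\ge1$ and $t\ge0$, each of the following holds with probability at least $1-n^{-2}$.
\begin{enumerate}\itemsep0pt
\item[(i)] If a fixed non-decreasing vector $p$ satisfies $\cC_1$ and $\cC_2$ with constant parameters, then $\rng(y^t)\le b(p_n-p_1)+O(\sqrt{L\log n}+\log n)$.
\item[(ii)] For any $\beta=\beta(n)\in(0,1]$, the $(1+\beta)$-process has $\rng(y^t)=O(\beta L+(\log n)/\beta)$.
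\end{enumerate}
\end{cor}
\begin{proof}
For (i), monotonicity and $\cC_1$ give $p_i\le(1-\eps/2)/n$ for $i\le\eps\delta n/3$. Since $p$ sums to one, monotonicity and $\cC_2$ give $p_j\ge(1-\eps/4)/n$ for $j>(1-\frac{\eps}{5C})n$. So $\cM(\eps/4,n(p_n-p_1))$ holds for a smaller constant $\delta$. For (ii), use $\sqrt{L\log n}\le\beta L+(\log n)/\beta$.
\end{proof}

Part (ii) extends the $O(\sqrt{L\log n})$ bound of~\cite{LS23b} to all $b\ge n\log n$. The proof of Theorem~\ref{thm:mono} rests on three observations.
\begin{enumerate}\itemsep0pt
\item If one bin is heavier than another, their difference does not grow in expectation. If it is lighter, the difference after the batch is at most $\beps L$ plus noise.
\item A pair of bins with no drift cannot absorb the noise. We therefore add to each load a shift proportional to its rank, and minimize over all rankings. Evaluating the potential at a cyclically rotated ranking then spreads the drift of the extreme bins over the others.
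\item Only pairs on opposite sides of the midpoint $(y_1+y_n)/2$ need to drift. The other pairs contribute about the square root of the potential, plus a term that accounts for $\beps L$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $h:=\lfloor\delta n/2\rfloor$ and $\eta:=h/n\ge\delta/3$. For a small constant $c_0>0$, set
\[
\alpha:=c_0\min\{\eps,\sqrt{\ell/L}\},\qquad\nu:=QL\alpha,\qquad\kappa:=2\nu/\eta .
\]
Then $\alpha\le\alpha_0$, $\kappa\le\eta\eps L/2$ and $\alpha\kappa=O(\ell)$. Minimizing over permutations $\pi,\pi'$ of $[n]$, define
\[
\Lambda(x):=\min_{\pi,\pi'}\sum_{i,j}\exp\Big(\alpha\Big(x_i-x_j+\kappa\,\frac{\pi(i)-\pi'(j)}n\Big)\Big).
\]
This function is invariant under permuting $x$. The double sum is a product of two sums. So for non-increasing $x$, the rearrangement inequality shows that $\pi=\pi'=\mathrm{id}$ attains the minimum.

Condition on $\F^t$, and write $y=y^t$ and $r=\rng(y)$. Let $\Lambda_{ij}$ be the terms of $\Lambda:=\Lambda(y)$ for the identity permutations. Then $\Lambda\ge\Lambda_{1n}\ge e^{\alpha(r-\kappa)}$. Let $q$ be the vector used in the batch, which is $p$ or its average over ties. It is non-decreasing, and $b(q_n-q_1)\le\beps L$. By Lemma~\ref{lem:noise}, for any $\pi,\pi'$ chosen before the batch,
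\begin{equation}\label{eq:pairs}
\E[\Lambda(y^{t+1})\mid\F^t]\le\sum_{i,j}\Lambda_{ij}e^{\alpha(d_{ij}+\nu)},\qquad
d_{ij}:=b(q_i-q_j)+\kappa\,\frac{(\pi(i)-i)-(\pi'(j)-j)}n .
\end{equation}
Let $k$ be the number of ranks with $y_i>(y_1+y_n)/2$. Call the pair $(i,j)$ \emph{crossing} if $i\le k<j$. No tie straddles the cut, so $q_i\le p_k\le q_j$ for crossing pairs. We choose $\pi,\pi'$ so that every crossing pair has $d_{ij}\le-\kappa\eta=-2\nu$. If $r=0$, there are no crossing pairs and we take both to be the identity. Otherwise, as $p_{n+1-2h}-p_{2h}\ge\eps/n$, one of two cases holds.

\textbf{Case A [$p_k-p_{2h}\ge\frac\eps{2n}$]:} Then $k>2h$. Let $i\le h$. The ranks tied with $i$ form an interval inside $[1,k]$, and at least an $\eta$-fraction of them lie in $[1,2h]$. Hence $q_i\le p_k-\frac{\eta\eps}{2n}$, so $b(q_i-q_j)\le-\kappa$ for all $j>k$. Take $\pi'=\mathrm{id}$, and let $\pi$ rotate $[1,k]$:
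\[
\pi(i)=i+k-h\ \ (i\le h),\qquad\pi(i)=i-h\ \ (h<i\le k),\qquad\pi(i)=i\ \ (i>k).
\]
A crossing pair has $d_{ij}\le-\kappa\eta$ if $i>h$, and $d_{ij}\le-\kappa+\kappa(1-\eta)$ if $i\le h$.

\textbf{Case B [$p_{n+1-2h}-p_k\ge\frac\eps{2n}$]:} Then $k\le n-2h$. In the same way, $b(q_i-q_j)\le-\kappa$ for $i\le k$ and $j>n-h$. Take $\pi=\mathrm{id}$, and let $\pi'$ rotate $[k+1,n]$ so that $\pi'(j)=j+h$ for $k<j\le n-h$. The same two estimates apply.

\smallskip
Now let $(i,j)$ be non-crossing. If $i<j$, then $y_i-y_j\le r/2$ and $q_i\le q_j$. If $i\ge j$, then $y_i\le y_j$. In both cases,
\[
\Lambda_{ij}e^{\alpha(d_{ij}+\nu)}\le e^{\alpha(\max\{r/2,\ \beps L\}+\kappa+\nu)}\le e^{O(\ell)}\big(\sqrt\Lambda+e^{\alpha\beps L}\big).
\]
Let $\rho:=1-e^{-\alpha\nu}=\Theta(\min\{1,\alpha^2L\})$. We have $d_{ij}+2\nu\le O(\beps L)$. Moreover $\min\{1,\alpha\beps L\}=O(\rho\beps/\eps)$, because either $\alpha=c_0\eps$ or $\rho=\Omega(1)$. Apply the inequality $e^x\le e^{x_0}+e^x\min\{1,(x-x_0)^+\}$, with $x_0=-\alpha\nu$, to the non-crossing terms of~\eqref{eq:pairs}. For some $A=e^{O(\ell)}$ this gives
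\[
\E[\Lambda(y^{t+1})\mid\F^t]\le(1-\rho)\Lambda+\rho A\big(\sqrt\Lambda+e^{\alpha\beps L}\big)
\le\Big(1-\frac\rho2\Big)\Lambda+\frac\rho2\big(A^2+2Ae^{\alpha\beps L}\big).
\]
As $\Lambda(0)\le n^2e^{\alpha\kappa}$, induction yields $\E\Lambda(y^t)\le e^{\alpha\beps L+O(\ell)}$ for all $t$. By Markov's inequality, $\Pr[\rng(y^t)>\beps L+x]\le e^{O(\ell)-\alpha x}$. The theorem follows since $\alpha(\sqrt{L\ell}+\ell/\eps)\ge c_0\ell$ and $\ell\ge\log n$.
\end{proof}

\section{A Tight Upper Bound without Monotonicity}\label{sec:general}

\begin{thm}\label{thm:general}
Consider any process that satisfies $\cC_1$, $\cC_2$ and $\cP_k$ in every batch, with constant $\delta,\eps,C$ and any $k\ge1$. There is a constant $K$ such that for all $b\ge1$ and $t\ge0$,
\[
\Pr\Big[\Gap(tb)\le K\Big(L\log\frac{2n}k+\log n\Big)\Big]\ge1-n^{-2}.
\]
\end{thm}

As in~\cite{LS22}, we first show that $\Gamma_\alpha(y):=\sum_i(e^{\alpha y_i}+e^{-\alpha y_i})$ is $O(n)$ with high probability. We do so by a moment estimate, which needs no restriction on $b$. We use the following drift inequality.

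\begin{lem}[{\cite[Theorem~3.1]{LS22}}]\label{lem:drift}
Let $p$ satisfy $\cC_1$, let $A>0$, and let $0<\theta<\min\{1,\frac{\eps\delta}{8A}\}$. There is $c=c(\delta)$ such that every non-increasing $y$ with sum zero satisfies
\[
\theta\sum_i\Big(p_i-\frac1n\Big)\big(e^{\theta y_i}-e^{-\theta y_i}\big)+\frac{A\theta^2}n\Gamma_\theta(y)\le-\frac{\eps\delta\theta}{8n}\Gamma_\theta(y)+c\eps\theta .
\]
\end{lem}

\begin{lem}\label{lem:conc}
Assume $\cC_1$ and $\cC_2$ with constant parameters. There are $\alpha=\Theta(\frac1{L+1})$ and a constant $K_1\ge2$ such that $\Pr[\Gamma_\alpha(y^t)>K_1zn]=O(n^{-4}z^{-8})$ for all $t\ge0$ and $z\ge1$.
\end{lem}
\begin{proof}
Let $\alpha:=c_0/(L+1)$ for a small constant $c_0$, and let $\theta\in\{\alpha,8\alpha\}$. By Lemma~\ref{lem:noise} and $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E[e^{\pm\theta(\mu_i+\xi_i)}\mid\F^t]\le1\pm\theta\mu_i+A\theta^2L,
\]
where $A=O(L+1)$ does not depend on $c_0$. The same estimate shows that any part of a batch multiplies the expectation of each term of $\Gamma_\theta$ by at most $3$. By Lemma~\ref{lem:drift}, for $\rho:=\eps\delta\theta L/8$ and a constant $K_0\ge2$,
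\[
\E[\Gamma_\theta(y^{t+1})\mid\F^t]\le(1-\rho)\Gamma_\theta(y^t)+\rho K_0n .
\]
For $\theta=8\alpha$, this shows that $\E\Gamma_{8\alpha}=O(n)$ at all times, also in the middle of a batch. For $\theta=\alpha$, it shows that
\[
\Gamma_\alpha(y^t)\le K_0n+M,\qquad M:=\sum_{s=1}^t(1-\rho)^{t-s}\big(\Gamma_\alpha(y^s)-\E[\Gamma_\alpha(y^s)\mid\F^{s-1}]\big).
\]
Split each bracket into $b$ martingale differences by exposing the balls one at a time. Consider one ball, with bin $I$ and weight $w$, and let $x$ be the normalized loads just before it. After this ball, the conditional expectation of the potential at the end of the batch is
\[
\sum_{i,\pm}\lambda_{i,\pm}\exp\big(\pm\alpha(x_i+w\mathbf 1_{i=I}-w/n)\big),
\]
where the factors $\lambda_{i,\pm}\in[0,3]$ are known at the start of the batch. Setting $w=0$ makes this expression predictable, and changes it by at most
\[
3\alpha we^{\alpha w}\big(e^{\alpha x_I}+e^{-\alpha x_I}+\Gamma_\alpha(x)/n\big).
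\]
The weight is independent of $(I,x)$. By $\cC_2$ and Jensen's inequality, the last bracket has eighth moment $O(\E\Gamma_{8\alpha}(x)/n)=O(1)$. So each martingale difference has eighth moment $O(\alpha^8)$. Burkholder's and Minkowski's inequalities now give $(\E M^8)^{1/4}=O(\alpha^2b/\rho)=O(n)$. Markov's inequality completes the proof.
\end{proof}

Let $H_k:=\alpha^{-1}\log(K_1n/k)=O((L+1)\log\frac{2n}k)$. Lemma~\ref{lem:conc} implies, for $h\ge0$,
\begin{equation}\label{eq:quant}
\Pr\big[\max\{y_k^t,\,-y_{n+1-k}^t\}>H_k+h\big]=O(n^{-4}e^{-8\alpha h}).
\end{equation}
Since $\alpha L=\Omega(1/n)$, a union bound gives, for each constant $c>0$,
\begin{equation}\label{eq:past}
\Pr\big[y_k^{t-j}\le H_k+cjL\text{ for all }1\le j\le t\big]=1-O(n^{-3}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t\ge1$. Say that a bin has \emph{age} $j$ if $t-j$ is the last time before $t$ at which its rank exceeded $k$. If there is no such time, its age is $t$. On the event~\eqref{eq:past} with $c=\eps/4$, a bin of age $j$ had normalized load at most $H_k+j\eps L/4$ at time $t-j$.

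Let $\theta:=\min\{\alpha_0,\eps/(2Q)\}$. By Lemma~\ref{lem:noise}, $\E e^{\theta(\mu_i+\xi_i)}\le e^{\theta(C-\eps/2)L}$ for every rank $i$, and $\E e^{\theta(\mu_i+\xi_i)}\le e^{-\theta\eps L/2}$ for $i\le k$. Fix a bin and $j$, and let $X$ be the increase of its normalized load from time $t-j$ to time $t$. Conditioning on one batch after another,
\[
\E\big[e^{\theta X}\mathbf 1_{\{\text{its rank is at most $k$ at times }t-j+1,\dots,t-1\}}\big]\le e^{\theta CL-\theta j\eps L/2}.
\]
So the probability that the bin has age $j$ and $X>CL-j\eps L/4+(5/\theta)\log n$ is at most $n^{-5}e^{-\theta j\eps L/4}$. As $L\ge1/n$, the sum over all bins and all $j$ is $O(n^{-3})$. Hence $y_1^t\le H_k+CL+(5/\theta)\log n$ with probability $1-O(n^{-3})$.
\end{proof}

\section{The Long-Run Gap and a Phase Transition at \texorpdfstring{$b=n^3$}{b = n cubed}}\label{sec:long}

From now on $p$ is fixed, while $b$ and $t$ are functions of $n$. The condition $t\gg L$ means $m\gg b^2/n$.

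\begin{thm}\label{thm:main}
Consider the $(1+\beta)$-process with constant $\beta\in(0,1]$ and weighted balls, and let $t\gg L$. Then
\[
\Gap(tb)\sim\begin{cases}\big(\frac\beta2+\frac{\beta^2}6\big)\cdot\frac bn&\text{if } n\log n\ll b\ll n^3,\\[3pt] \frac\beta2\cdot\frac bn&\text{if } b\gg n^3.\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:two}
Consider \Two{} with unit weights, $n\le b\ll n^3$ and $t\gg L$. Let $g>0$ solve $(2L+g)\log(1+\frac g{2L})-g=\log n$. Then $\Gap(tb)\sim g+\frac23L$.
\end{thm}

For the $(1+\beta)$-process,
\[
\mu_i=\Delta\Big(i-\frac{n+1}2\Big),\qquad\text{where }\Delta:=\frac{2\beta L}n .
\]
Suppose that all spacings $y_i-y_{i+1}$ are at most $\Delta$. Without noise, a batch then reverses the order of the bins, and a second batch restores $y$. So there is a continuum of orbits of period two, and the noise selects one of them. The outcome depends on the ratio of noise to spacing, $\sqrt L/\Delta=\Theta(\sqrt{n^3/b})$.

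We say that $y^t$ \emph{has profile} $f$ if $\frac1n\sum_i(y_i^t/L-f(i/n))^2=o_P(1)$. Define
\[
f_1(u):=\beta(1-\beta)\Big(\frac12-u\Big)+\beta^2\Big((1-u)^2-\frac13\Big),\qquad f_2(u):=\beta\Big(\frac12-u\Big).
\]
Both are decreasing, have integral zero, and satisfy $f(u)+\varphi(u)-1=f(1-u)$. The proof has three steps. Steps 1 and 2 establish the following two propositions, and Step 3 passes from the profile to the gap.

\begin{pro}\label{pro:dense}
If $L=\Omega(\log n)$, $b\ll n^3$ and $t\gg L$, then $y^t$ has profile $f_1$.
\end{pro}
\begin{pro}\label{pro:dilute}
If $b\gg n^3$ and $t\gg L$, then $y^t$ has profile $f_2$.
\end{pro}

\subsection{Step 1: The Profile for \texorpdfstring{$b\ll n^3$}{Small Batches}}

In this subsection we write $q_k:=q(k/n)$ for a function $q$ on $[0,1]$, and sums over $k$ run from $1$ to $n-1$. The first lemma bounds the total size of the inversions from below, in terms of a test function $q$.

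\begin{lem}\label{lem:inv}
Let $1\ll L\ll n^2$ and let $M$ be a constant. Let $y$ be non-increasing and $z:=y+\mu+\xi$. Let $q:[0,1]\to[0,2]$ be $M$-Lipschitz with $q(0)=q(1)=0$. Then, uniformly in $y$ and $q$,
\[
\Delta\sum_{i<j}\varphi_i\,\E(z_i-z_j)^+\ge2\sigma^2L\sum_k\Big(\varphi_k\sqrt{q_k}-q_k+q_k\frac{y_k-y_{k+1}}\Delta\Big)-o(n)\big(L+\rng(y)\big).
\]
\end{lem}
\begin{proof}
Let $H:=\sqrt L/\Delta$, so that $1\ll H\ll n$. Fix a small $\zeta>0$ and let $I:=\{i:q_i\ge\zeta\}$. For $i\in I$ we have $i/n\in[\zeta/M,1-\zeta/M]$, so $\varphi_i$ is bounded away from zero. Set
\[
\tau_i:=\sqrt{2\sigma^2L\varphi_i},\qquad h_i:=\frac{2\tau_i\sqrt{q_i}}{\Delta\varphi_i}=\Theta(H).
\]
On the left-hand side, keep only the pairs $(i,i+r)$ with $i\in I$ and $1\le r\le r_0:=\lceil KH\rceil$. Here $K$ is a large constant that depends on $\zeta$ and $M$.

Replace $\xi$ by the Gaussian vector $\Pi G$ of Lemma~\ref{lem:gauss}. This changes the sum by at most $4\Delta r_0\,\E\|\xi-\Pi G\|_1=o(nL)$. The variance of $G_i-G_{i+r}$ is at least $\sigma^2b(p_i+p_{i+1})=\tau_i^2$. Let $N$ be standard normal and $x:=y_i-y_{i+r}-r\Delta$. By Jensen's inequality,
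\begin{equation}\label{eq:lin}
\E(G_i-G_{i+r}+x)^+\ge\E(\tau_iN+x)^+\ge\tau_i\,\E[N\mathbf 1_{N>r/h_i}]+x\,\Pr[N>r/h_i].
\end{equation}
We have $\int_0^\infty\E[N\mathbf 1_{N>s}]\,ds=\frac12$ and $\int_0^\infty s\Pr[N>s]\,ds=\frac14$. So for large $K$ and $n$, the Riemann sums
\[
\sum_{r\le r_0}\E[N\mathbf 1_{N>r/h_i}]\qquad\text{and}\qquad\sum_{r\le r_0}r\Pr[N>r/h_i]
\]
are within a factor $1\pm\zeta$ of $h_i/2$ and $h_i^2/4$. Multiply~\eqref{eq:lin} by $\Delta\varphi_i$ and sum over the kept pairs.

For each $i\in I$, the terms that do not involve $y$ add up to
\[
\Delta\varphi_i\Big(\frac{\tau_ih_i}2-\frac{\Delta h_i^2}4\Big)\pm O(\zeta L)=2\sigma^2L\big(\varphi_i\sqrt{q_i}-q_i\big)\pm O(\zeta L).
\]
For $i\notin I$, the expression on the right is $O(\sqrt\zeta L)$.

In the remaining terms, write $y_i-y_{i+r}$ as a sum of spacings. The coefficient of $y_k-y_{k+1}$ is
\[
\Delta\sum_{r\le r_0}\ \sum_{i\in I,\ k-r<i\le k}\varphi_i\Pr[N>r/h_i]\ \ge\ 0 .
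\]
Suppose that $q_k\ge2\zeta$. As $r_0=o(n)$, every $i$ with $k-r_0<i\le k$ lies in $I$, and has $\varphi_i=(1+o(1))\varphi_k$ and $h_i=(1+o(1))h_k$. The coefficient is then at least $(1-2\zeta)\Delta\varphi_kh_k^2/4=(1-2\zeta)\,2\sigma^2Lq_k/\Delta$. So for every $k$ it is at least $2\sigma^2L(q_k-4\zeta)/\Delta$.

The spacings are non-negative and sum to $\rng(y)$, and $L/\Delta=O(n)$. The total error is therefore $O(\sqrt\zeta)\,n(L+\rng(y))$ for large $n$. Since $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dense}]
Let $a$ be the vector with sum zero and spacings $a_k-a_{k+1}=\Delta(1-\varphi_k/2)$. Then $a_i/L=f_1(i/n)+O(1/n)$. Since $\varphi_k+\varphi_{n-k}=2$, we have $a+\mu=a^\rev$, and the increments of this vector are $\Delta\varphi_k/2$. Let $e^t:=y^t-a$. We show that $V_t:=\E\|e^t\|^2/(nL^2)$ tends to zero.

Condition on $\F^t$, and write $y=y^t$, $e=e^t$ and $z=y+\mu+\xi$. Then $z-a^\rev=e+\xi$, and Lemma~\ref{lem:sort}(ii) gives
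\[
\|e^{t+1}\|^2=\|z^\uparrow-a^\rev\|^2=\|e+\xi\|^2-2\ip{z^\uparrow-z}{a^\rev}\le\|e+\xi\|^2-\Delta\sum_{i<j}\varphi_i(z_i-z_j)^+ .
\]
Apply Lemma~\ref{lem:inv}, substitute $y=a+e$, and use $\E\|\xi\|^2\le\sigma^2L(1+\sum_k\varphi_k)$. We obtain
\begin{equation}\label{eq:test}
\E[\|e^{t+1}\|^2\mid\F^t]\le\|e\|^2+\sigma^2L\sum_k\varphi_k(1-\sqrt{q_k})^2-\frac{\sigma^2n}\beta\sum_kq_k(e_k-e_{k+1})+o(n)\big(L+\rng(y)\big).
\end{equation}

We now choose $q$. By Theorem~\ref{thm:mono}, uniformly in $t$, we have $\E\rng(y)=O(L)$ and $V_t=O(1)$. Moreover, for a constant $K\ge8$, the event $\|e\|_\infty>KL$ contributes $o(1)$ to $V_t$. On this event let $\psi:=0$. Otherwise, let $\psi$ interpolate linearly between the values
\[
\psi_k:=\frac{e_1+\dots+e_k}{KnL},\qquad0\le k\le n .
\]
Then $\psi$ is $1$-Lipschitz and vanishes at $0$ and $1$. Summation by parts and Cauchy--Schwarz give
\[
\sum_k\psi_k(e_k-e_{k+1})=\frac{\|e\|^2}{KnL},\qquad\sum_k\psi_k^2\le\frac{\|e\|^2}{K^2L^2}.
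\]
Fix $\eta\in(0,1/2)$, let $\chi(u):=\min\{1,u/\eta,(1-u)/\eta\}$, and take $q:=\chi+\psi$. This is admissible, because $|\psi(u)|\le\min\{u,1-u\}\le\chi(u)$. Also $\varphi_k(1-\sqrt{q_k})^2\le2(1-q_k)^2\le4(1-\chi_k)^2+4\psi_k^2$. Put $J(x):=\sum_k\chi_k(x_k-x_{k+1})$ and $c:=\sigma^2/(2K)$. Taking expectations in~\eqref{eq:test},
\begin{equation}\label{eq:V}
V_{t+1}\le\Big(1-\frac cL\Big)V_t+\frac{8\sigma^2\eta+o(1)}L-\frac{\sigma^2}{\beta L^2}\,\E J(e^t).
\end{equation}

To remove the last term we combine two batches. As $\chi$ is concave, $J(x)=\sum_{i=1}^n(\chi_i-\chi_{i-1})x_i$ has non-increasing coefficients. As $\chi$ is symmetric, $J(x^\rev)=-J(x)$. Hence $J(z^\downarrow)\ge J(z^\rev)=-J(z)$, and so
\[
J(e^{t+1})=J(z^\downarrow)-J(a)\ge-J(z)+J(a^\rev)=-J(e^t+\xi).
\]
Thus $\E J(e^t)+\E J(e^{t+1})\ge0$. Applying~\eqref{eq:V} twice gives $V_{t+2}\le(1-c/L)V_t+(16\sigma^2\eta+o(1))/L$. For $t\gg L$, this yields $V_t\le16\sigma^2\eta/c+o(1)$. The constant $c$ does not depend on $\eta$, so $V_t\to0$.
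\end{proof}

\subsection{Step 2: The Profile for \texorpdfstring{$b\gg n^3$}{Large Batches}}

Now $L\ll\Delta^2$. In this subsection, let $a:=-\mu/2$ and $e^t:=y^t-a$. Then $a_i/L=f_2(i/n)+O(1/n)$ and $a^\rev=-a$. Define the box
\[
\cB:=\Big\{x\in\mathbb R^n:\ \sum_ix_i=0,\quad|x_k-x_{k+1}|\le\Delta/2\text{ for all }k<n\Big\}.
\]
Over two batches, a bin typically occupies the ranks $i$ and $n+1-i$. Since $p_i+p_{n+1-i}=2/n$, all bins then receive noise of the same variance. We will show that $e^t$, observed every second batch, follows a Brownian motion reflected in $\cB$. The link between sorting and reflection is familiar from rank-based diffusions~\cite{PP08,JR13}, and our use of convexity follows Tanaka~\cite{T79}. First we show that $e^t$ stays close to $\cB$.

\begin{lem}\label{lem:near}
For $t\ge2$, there is an $\F^t$-measurable $\hat e^t\in\cB$ with $\E\|e^t-\hat e^t\|_4^4=O(nL^2)$.
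\end{lem}
\begin{proof}
Among the non-increasing vectors with sum zero, let $\cK:=a+\cB$ be those whose spacings are all at most $\Delta$. Let $\cK'$ be those of range at most $n\Delta$.

If $x\in\cK'$, then $(x+\mu)^\downarrow\in\cK$. Indeed, along the cycle $1\to2\to\dots\to n\to1$, the vector $x+\mu$ never increases by more than $\Delta$ in one step, and the cycle crosses every spacing of $(x+\mu)^\downarrow$ upwards. By~\eqref{eq:step} and Lemma~\ref{lem:sort}(i), for $q\in\{4,\infty\}$,
\begin{equation}\label{eq:dist}
\dist_q(y^{s+1},\cK)\le\dist_q(y^s,\cK')+\|\xi^s\|_q .
\end{equation}
Rescaling $y^s$ shows that $\dist_\infty(y^s,\cK')\le(\rng(y^s)-n\Delta)^+$. Theorem~\ref{thm:mono} applies with $\beps L=n\Delta$. Hence $M:=\dist_\infty(y^{t-1},\cK)$ satisfies $\E M^j=O((L\log n)^{j/2})$ for each fixed $j$.

Let $x\in\cK$ attain this distance. Clip the entries of $y^{t-1}$ to the interval of length $n\Delta$ centered at $x_{\lceil n/2\rceil}$. Since $|y_i^{t-1}-x_{\lceil n/2\rceil}|\le|i-\lceil n/2\rceil|\Delta+M$, at most $2(M/\Delta+1)$ entries change, each by at most $M$. Restoring the sum zero at most doubles the distance moved, and gives a vector in $\cK'$. So $\E\dist_4(y^{t-1},\cK')^4=O(L^2\log^3n)$. Now apply~\eqref{eq:dist} with $q=4$.
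\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dilute}]
Fix $\eta\in(0,1)$. Let $\tau:=64/\eta^2$, $T:=2\lceil\tau L\rceil$ and $t_0:=t-T\ge2$. For even $s\in[0,T]$, let $U^s,\hat U^s,\zeta^s$ denote $e^{t_0+s},\hat e^{t_0+s},\xi^{t_0+s}$. For odd $s$, let them denote the reversals of these vectors. Then $U^T=e^t$ and $\hat U^s\in\cB$.

Call a sequence $(Y_s)$ of random vectors \emph{negligible} if the average of $\E\|Y_s\|^2$ over $s$ is $o(nL)$. Suppose that
\begin{equation}\label{eq:negl}
\text{the averages of $\E\|Y_s\|_1$ and $\E\|Y_s\|_4^4$ are $O(nL/\Delta)$ and $O(nL^2)$, respectively.}
\end{equation}
By H\"older's inequality, the average of $\E\|Y_s\|^2$ is then $O(nL(L/\Delta^2)^{1/3})$, so the sequence is negligible.

\smallskip\noindent\emph{The effect of sorting.} By~\eqref{eq:step}, $U^{s+1}=(U^s+\zeta^s-a)^\uparrow+a$ for even $s$, and $U^{s+1}=(U^s+\zeta^s+a)^\downarrow-a$ for odd $s$. Put $P^s:=U^{s+1}-U^s-\zeta^s$. For $x\in\cB$, the vector $x-a$ is non-decreasing and $x+a$ is non-increasing. So Lemma~\ref{lem:sort}(i) gives
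\begin{equation}\label{eq:contr}
\|U^{s+1}-x\|_q\le\|U^s+\zeta^s-x\|_q\qquad\text{for all }x\in\cB,\ q\ge1 .
\end{equation}
With $x=\hat U^s$ and $q=4$, this and Lemma~\ref{lem:near} show that $\E\|P^s\|_4^4=O(nL^2)$.

For odd $s$ we have $\|U^{s+1}\|^2=\|U^s+\zeta^s\|^2-2\ip{P^s}a$. The prefix sums of $P^s$ are non-negative. Their total is at least $\|P^s\|_1/2$, and $2\ip{P^s}a$ is $\Delta$ times this total. Even $s$ is symmetric, so for all $s$,
\[
\E\|U^{s+1}\|^2\le\E\|U^s\|^2+\sigma^2nL-\tfrac\Delta2\,\E\|P^s\|_1 .
\]
Sum over $s<T$, using $\E\|U^0\|^2=O(nL^2)$ and $T\ge L$. It follows that $(P^s)$ satisfies~\eqref{eq:negl}.

\smallskip\noindent\emph{The reflected Brownian motion.} Let $h:=2\sigma^2L$. Let $B$ be a standard Brownian motion in the hyperplane of sum zero, and put $G_j:=B((j+1)h)-B(jh)$ for $0\le j<T/2$. We have $\sigma^2b(p_i+p_{n+1-i})=h$ for all $i$. So by Lemma~\ref{lem:gauss} we can couple $(\zeta^{2j},\zeta^{2j+1})$ with the increments of $B$ on $[jh,(j+1)h]$ so that
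\[
Y_j:=\zeta^{2j}+\zeta^{2j+1}-G_j
\]
is negligible. We do this independently for each $j$, and independently of $\F^{t_0}$.

Let $X$ start at $\hat U^0$, be driven by $B$, and be reflected normally at the boundary of $\cB$~\cite{T79}. With $\mathbf u_k$ the $k$-th unit vector,
\[
dX=dB-\sum_{k<n}\operatorname{sign}(X_k-X_{k+1})(\mathbf u_k-\mathbf u_{k+1})\,d\ell_k ,
\]
where $\ell_k$ is non-decreasing and grows only while $|X_k-X_{k+1}|=\Delta/2$. Write $X^j:=X(jh)$ and $R_j:=X^{j+1}-X^j-G_j$.

Let $x\in\cB$ be determined by time $jh$, and let $D:=X-x$. While $\ell_k$ grows, $D_k-D_{k+1}$ is zero or has the sign of $X_k-X_{k+1}$. So the reflection increases neither $\|D\|^2$ nor $\|D\|_4^4$. By It\^o's formula,
\begin{equation}\label{eq:ito}
\E\|X(jh+r)-x\|^2\le\E\|X^j-x\|^2+(n-1)r .
\end{equation}
Taking $x=X^j$, It\^o's formula for the fourth power gives $\E\|X^{j+1}-X^j\|_4^4\le6\int_0^hnr\,dr$. Hence $\E\|R_j\|_4^4=O(nL^2)$. Next,
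\[
d\|X\|^2=2\ip X{dB}+(n-1)\,dr-\Delta\sum_kd\ell_k ,
\]
and $\|R_j\|_1$ is at most twice the increase of $\sum_k\ell_k$ on the $j$-th interval. As $\|X^0\|^2\le nL^2$, the sequence $(R_j)$ satisfies~\eqref{eq:negl} as well.

\smallskip\noindent\emph{Comparison.} Let $D_j:=U^{2j}-X^j$. The increments
\[
D_{j+1}-D_j=Y_j+P^{2j}+P^{2j+1}-R_j
\]
are negligible. We bound their inner products with $D_j$. First, $\E\ip{D_j}{Y_j}=0$. Second, \eqref{eq:contr} with $q=2$ gives $\ip{U^s+\zeta^s-X^j}{P^s}\le0$. Therefore
\[
\ip{D_j}{P^{2j}}\le\|\zeta^{2j}\|\,\|P^{2j}\|,\qquad\ip{D_j}{P^{2j+1}}\le\|\zeta^{2j}+P^{2j}+\zeta^{2j+1}\|\,\|P^{2j+1}\| .
\]
Third, expand~\eqref{eq:ito} with $x=\hat U^{2j}$ and $r=h$. Since $\E\|G_j\|^2=(n-1)h$, we get $\E\ip{X^j-\hat U^{2j}}{R_j}\le-\E\ip{G_j}{R_j}$. Therefore
\[
-\E\ip{D_j}{R_j}\le\E\big[(\|G_j\|+\|U^{2j}-\hat U^{2j}\|)\,\|R_j\|\big].
\]
Each of these three bounds is the product of a factor with average mean square $O(nL)$ and a negligible factor. By Cauchy--Schwarz, their expectations are $o(nL)$ on average. Summing over the $T/2=O(L)$ values of $j$,
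\begin{equation}\label{eq:close}
\E\|e^t-X^{T/2}\|^2\le\E\|U^0-\hat U^0\|^2+o(nL^2)=o(nL^2).
\end{equation}

\smallskip\noindent\emph{Equilibration.} The differences $x_k-x_{k+1}$ of a uniform point $x\in\cB$ are independent and uniform on $[-\Delta/2,\Delta/2]$. If $\|x\|_\infty>\eta L$, then $|x_1-x_i|>\eta L/2$ for some $i$. By Hoeffding's inequality, this has probability at most $2ne^{-\eta^2n/8}$. The squared diameter of $\cB$ is at most $4nL^2$, and $X$ runs for time $hT/2\ge\tau L^2$. So Lemma~\ref{lem:harnack} gives
\[
\Pr\big[\|X^{T/2}\|_\infty>\eta L\big]^2\le e^{4n/\tau}\cdot2ne^{-\eta^2n/8}=2ne^{-\eta^2n/16}.
\]
Together with~\eqref{eq:close}, we have $\|e^t\|\le(\eta+o_P(1))\sqrt n\,L$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Step 3: Completing the Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}

Suppose that $y^t$ has a continuous profile $f$. Since $y^t$ is monotone, the convergence is uniform for $i/n$ in compact subsets of $(0,1)$. By monotonicity again, for each fixed $\eta>0$,
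\begin{equation}\label{eq:unif}
y_1^t/L\ge f(0)-o_P(1)\qquad\text{and}\qquad\max_{i\ge\eta n}\big(y_i^t/L-f(i/n)\big)\le o_P(1).
\end{equation}
It remains to rule out a few bins far above the rest.

\begin{lem}\label{lem:top}
Consider $(1+\beta)$ or \DCh{} with constant parameters, and let $L\gg\log n$. Let $f$ be continuous with $\max(f+\varphi-1)\le f(0)$. If $y^{t-j}$ has profile $f$ for every fixed $j\ge0$, then $y_1^t/L=f(0)+o_P(1)$.
\end{lem}
\begin{proof}
Fix $\eta>0$ with $c:=1-\varphi(\eta)>0$. Let $s=t-j$ for a fixed $j\ge1$. By Lemma~\ref{lem:noise}, $\|\xi^s\|_\infty/L=o_P(1)$. In~\eqref{eq:step}, use~\eqref{eq:unif} for the ranks $i\ge\eta n$, and use $\mu_i\le-cL$ for the others. This gives
\[
y_1^{s+1}/L\le\max\{f(0),\ y_1^s/L-c\}+o_P(1).
\]
By Theorem~\ref{thm:mono}, $y_1^{t-j}/L\le K+o_P(1)$ for a constant $K$ that does not depend on $j$. Iterating from $j=\lceil K/c\rceil$ gives the upper bound. The lower bound is in~\eqref{eq:unif}.
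\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:top} with Propositions~\ref{pro:dense} and~\ref{pro:dilute}, noting that $f_1(0)=\beta/2+\beta^2/6$ and $f_2(0)=\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By passing to subsequences, we may assume that $L/\log n$ converges in $[0,\infty]$. If $L\gg\log n$, then $g=o(L)$ and Theorem~\ref{thm:main} applies. So assume $L=O(\log n)$. Then $L=O(g)$, $g=O(\log n)$, and $\theta:=\log(1+\frac g{2L})=\Omega(1)$. If $L\ll\log n$, then $\theta\to\infty$ and $L\theta=o(g)$. The definition of $g$ reads
\[
\theta g=\log n+2L(e^\theta-1-\theta).
\]
Fix a small $\eta>0$.

\smallskip\noindent\emph{Upper bound.} Let $k:=\lfloor n\theta e^{-\theta}/4\rfloor$. Since $Z_i$ is binomial and $bp_i\le2Li/n$,
\begin{equation}\label{eq:binom}
\E e^{\theta\xi_i}\le e^{\theta g}/n\ \text{ for all }i,\qquad\E e^{\theta(\mu_i+\xi_i)}\le e^{-\theta L/2}\ \text{ for }i\le k .
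\end{equation}
We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:claim}
y_i^{t-j}+\mu_i\le\tfrac23L+\eta g+(j-1)L/4\qquad\text{for all }i>k\text{ and }1\le j\le t .
\end{equation}
By~\eqref{eq:past}, the left side is at most $H_k+jL/8+L$, where $H_k=O(L\theta)$. This suffices if $L\ll\log n$. If $L=\Theta(\log n)$, then $\theta=O(1)$ and $k=\Omega(n)$, so it suffices for all $j$ above a constant. For the remaining $j$, use Proposition~\ref{pro:dense}, \eqref{eq:unif} and $f_1+\varphi-1\le2/3$. For $j=t$, the inequality in~\eqref{eq:claim} also holds for $i\le k$, since $y^0=0$ and $\mu_i\le0$.

Define the age of a bin as in the proof of Theorem~\ref{thm:general}. Consider the event that~\eqref{eq:claim} holds, a given bin has age $j$, and its normalized load at time $t$ exceeds $\frac23L+(1+2\eta)g$. By~\eqref{eq:binom} and Markov's inequality, its probability is at most
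\[
e^{-\theta(1+\eta)g+\theta(j-1)L/4}\cdot\frac{e^{\theta g}}n\cdot e^{-\theta(j-1)L/2}\le n^{-1-\eta}e^{-\theta(j-1)L/4}.
\]
The sum over all bins and all $j$ is $O(n^{-\eta})$.

\smallskip\noindent\emph{Lower bound.} Consider the ranks $i\in[(1-2\eta)n,(1-\eta)n]$ at time $t-1$. With probability $1-o(1)$, they all have $y_i^{t-1}\ge-L/3-\eta g$. This follows from~\eqref{eq:quant} if $L\ll\log n$, and from Proposition~\ref{pro:dense} otherwise. Each of these ranks has $bp_i\ge\lambda:=2(1-3\eta)L$. Let $x:=\lceil(1-3\eta)(2L+g)\rceil=O(\log n)$. By Stirling's formula,
\[
\Pr[Z_i\ge x]\ge\exp\big(-x\log(x/\lambda)+x-\lambda-O(\log x)\big)=n^{-(1-3\eta)-o(1)}.
\]
The $Z_i$ are negatively associated~\cite{DR98}, so with probability $1-o(1)$ one of these ranks receives at least $x$ balls. Then $y_1^t\ge x-\frac43L-\eta g\ge g+\frac23L-O(\eta g)$.
\end{proof}

\section{Application to \Qu{} and \texorpdfstring{\DCh}{d-Choice}}\label{sec:apps}

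\begin{thm}\label{thm:quantile}
Consider \Qu$(\delta)$ with constant $\delta\in(0,1)$ and weighted balls. If $b\gg n\log n$ and $t\gg L$, then $\Gap(tb)\sim L/2$.
\end{thm}

The constant does not depend on $\delta$, although $\max_ip_i=(1+\delta)/n$. So the largest entry of $p$ does not govern the long-run gap.

\begin{proof}
By Theorem~\ref{thm:mono}, $\rng(y^t)\le(1+o_P(1))L$. We show that the loads are equidistributed modulo $L$. Give the bins fixed labels. Let $x_u^s$ be the normalized load of bin $u$ at time $s$, and let $p_u^s$ be its allocation probability in the following batch.

Fix an integer $k\ne0$ and a constant $\tau>0$. Let $\theta:=2\pi k/L$ and $T:=\lceil\tau L\rceil$. For two bins $u\ne w$, put $Y^s:=\exp(\mathrm i\theta(x_u^s-x_w^s))$. Then $\E[Y^{s+1}\mid\F^s]=\lambda_sY^s$, where
\begin{align*}
\lambda_s&=\Big(1+\mathrm i\theta(p_u^s-p_w^s)-\tfrac12\theta^2\sigma^2(p_u^s+p_w^s)+O(|\theta|^3/n)\Big)^b\\
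&=\exp\Big(-\tfrac12\theta^2\sigma^2b(p_u^s+p_w^s)+o(1/L)\Big).
\end{align*}
The first-order term disappears because $b(p_u^s-p_w^s)\in\{0,\pm L\}$.

The sum $\sum_{s=t-T}^{t-1}(bp_u^s-L)$ equals $x_u^t-x_u^{t-T}$ minus a martingale of variance $O(TL)$. So its expected absolute value is $O(L)$, and $\sum_sbp_u^s=(\tau+o_P(1))L^2$. The same holds for $w$. Hence $D:=\prod_{s=t-T}^{t-1}\lambda_s^{-1}$ is bounded, and tends to $e^{4\pi^2k^2\sigma^2\tau}$ in probability. Since $\E[Y^tD]=\E Y^{t-T}$ has modulus at most $1$, we get
\[
|\E Y^t|\le e^{-4\pi^2k^2\sigma^2\tau}+o(1),
\]
uniformly in $u\ne w$. As $\tau$ is arbitrary, $\E|\frac1n\sum_ue^{2\pi\mathrm ikx_u^t/L}|^2\to0$ for every $k\neq0$.

The points $(y_i^t-y_n^t)/L$ lie in $[0,1+o_P(1)]$. By Weyl's criterion, their empirical distribution therefore tends to the uniform distribution on $[0,1]$. So their mean $-y_n^t/L$ tends to $1/2$, and their maximum tends to $1$.
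\end{proof}

For \DCh{} with $d\ge3$, the dynamics without noise already has a unique attractor. Let $v(u):=du^{d-1}-1$. For a bounded function $f$ on $[0,1]$, let $Sf$ be the non-increasing rearrangement of $f+v$. Let $\mathcal X$ be the set of non-increasing functions with integral zero and oscillation at most $d$, identified when equal almost everywhere.

\begin{thm}\label{thm:dchoice}
Let $d\ge3$ be a constant. The map $S$ has a unique fixed point $f^*$ in $\mathcal X$, and $f^*$ is continuous. Let $c_d:=f^*(0)>0$. If $b\gg n\log n$ and $t\to\infty$, then \DCh{} with weighted balls has $\Gap(tb)\sim c_dL$.
\end{thm}
\begin{proof}
By Helly's theorem, $\mathcal X$ is compact in $L^2[0,1]$. The map $S$ is non-expansive in the $L^2$ and $L^\infty$ norms. It maps $\mathcal X$ into itself, since $f$ and $v$ are monotone in opposite directions. So $\mathcal A:=\bigcap_jS^j\mathcal X$ is non-empty and compact, and $S\mathcal A=\mathcal A$. A non-expansive surjection of a compact metric space is an isometry~\cite[Section~1.6]{BBI01}. This use of limit sets is standard for contraction semigroups~\cite{DS73}.

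Every function in $S\mathcal X$ is continuous. Indeed, $f+v$ jumps only downwards, and its limit at $0$ is at most its limit at $1$. So its essential range is an interval.

We claim that $\mathcal A$ is a single point. Suppose that $f\ne\tilde f$ both lie in $\mathcal A$, and let $e_j:=S^jf-S^j\tilde f$. Consider the continuous paths
\[
\gamma:=(f+v,\tilde f+v)\qquad\text{and}\qquad\gamma':=(Sf,S\tilde f)
\]
in the plane. We have $\|e_1\|_2=\|e_0\|_2$, and the monotone coupling of two real distributions is the unique minimizer of the quadratic cost. So $\gamma$ and $\gamma'$ push Lebesgue measure forward to the same measure. In particular they have the same image, which is a monotone arc.

Let $N_j(c)$ be the number of solutions of $e_j(u)=c$. By Banach's indicatrix formula, $\int N_j(c)\,dc$ is the total variation of $e_j$, which is finite. If $N_1(c)$ is finite, it counts the points $(x,\tilde x)$ of the arc with $x-\tilde x=c$. The path $\gamma$ visits each of them, so $N_1(c)\le N_0(c)$. Likewise $N_{j+1}\le N_j$ almost everywhere. On the other hand, an isometry of the compact space $\mathcal A\times\mathcal A$ is recurrent, so a subsequence of $(e_j)$ converges to $e_0$. Total variation is lower semicontinuous. Hence, for almost every $c$, $N_j(c)$ is finite and independent of $j$.

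The function $e_0$ is not constant, since it is non-zero and has integral zero. So we can choose such a $c$ in its range, different from all $e_j(0)$ and $e_j(1)$. Take $u\in(0,1)$ with $e_0(u)=c$. Then $\gamma(u)$ is an interior point of the arc, and $\gamma$ visits it only once. As $\gamma(0)\le\gamma(1)$ in both coordinates, $\gamma$ maps $[0,u)$ onto the part of the arc below $\gamma(u)$, and $(u,1]$ onto the part above. Therefore
\[
\gamma'(1-u)=\gamma(u)\qquad\text{and}\qquad\int_{1-u}^1Sf=\int_0^u(f+v).
\]
In particular $e_1(1-u)=c$, so the argument can be repeated at $1-u$, then at $u$, and so on. With $w(x):=v(x)+v(1-x)$, we obtain for all $j$
\[
S^{2j}f(u)=f(u)+jw(u),\qquad\int_0^uS^{2j}f=\int_0^uf+j\int_0^uw .
\]
The left sides are bounded, so $w(u)=0$ and $\int_0^uw=0$. But for $d\ge3$, the function $w$ is strictly convex, symmetric about $1/2$, and has integral zero. Its zeros are two points $u_0<1-u_0$, and $\int_0^{u_0}w>0>\int_0^{1-u_0}w$. This contradiction shows that $\mathcal A=\{f^*\}$. Since $S0\ne0$, we have $f^*\ne0$, and so $f^*(0)>0$.

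By compactness, $S^j\mathcal X$ shrinks to $f^*$ in the $L^2$ norm. View $y^s/L$ as a step function, and fix $j$. By Theorem~\ref{thm:mono}, $y^{t-j}/L$ is within uniform distance $o_P(1)$ of $\mathcal X$. By~\eqref{eq:step} and Lemma~\ref{lem:noise}, each batch applies $S$ up to a uniform error $o_P(1)$. So $y^t/L$ is within $o_P(1)$ of $S^j\mathcal X$. Hence $y^t$ has profile $f^*$ whenever $t\to\infty$. As $\max(f^*+v)=f^*(0)$, Lemma~\ref{lem:top} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section all balls have unit weight. Let $n$ be even and $1\le k\le n/2$. For $i\le n/2$, define
\begin{equation}\label{eq:bad}
p_i:=\begin{cases}\frac2n&\text{if $i>k$ and $4$ divides $i$},\\ \frac1{4n}&\text{otherwise}.\end{cases}
\end{equation}
Spread the remaining mass evenly over the ranks $i>n/2$. Every prefix of the first half has average at most $\frac{11}{16n}$, and the entries of the second half lie in $[\frac5{4n},\frac2n]$. So $p$ satisfies $\cC_1$, $\cC_2$ and $\cP_k$ with $\delta=1/2$, $\eps=1/4$ and $C=2$.

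\begin{pro}\label{pro:lower}
There are constants $c,K>0$ such that for the vector~\eqref{eq:bad}, any $b\ge32n$ and any $t\ge\log n$,
\[
\Pr\big[\Gap(tb)\ge L\,(c\log(n/k)-K)\big]\ge1-n^{-2}.
\]
\end{pro}
\begin{proof}
Let $N_0:=\max\{10k,\sqrt n\}$, and suppose that $y_N^s\ge h$ for some $N\in[N_0,n/2]$. At least $N/8$ of the first $N$ ranks have $p_i=2/n$. By Chebyshev's inequality, each of them receives at least $3L/2$ balls with probability at least $1-8/L\ge3/4$. By the Chernoff bound for negatively associated variables~\cite{DR98}, at least half of them do so, with probability $1-e^{-\Omega(\sqrt n)}$. In that case $y^{s+1}_{\lceil N/16\rceil}\ge h+L/2$.

Let $J:=\max\{0,\lfloor\log_{16}\frac n{2N_0}\rfloor\}\le t$. By~\eqref{eq:quant}, $y^{t-J}_{n/2}\ge-O(L)$ with probability $1-O(n^{-4})$. Applying the step above $J$ times gives $y_1^t\ge JL/2-O(L)$. Finally, $n/N_0\ge\sqrt{n/k}/10$.
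\end{proof}

For $k=1$ and $n\ll b\le n^3$, this contradicts \cite[Theorem~5.1]{LS22} as stated. The step that fails is in Section~5.2 of that paper. There, majorization is used to replace $p_i$ by $(1-\eps)/n$ in a bound that is not linear in $p$. Under $\cP_{\delta n}$, the replacement is valid term by term.

\begin{cor}
Theorem~\ref{thm:general} is tight. For every $b\ge1$ and $k\le n/2$, there is a $t$ at which the vector~\eqref{eq:bad} has $\Gap(tb)=\Omega(L\log\frac{2n}k+\log n)$ with probability $1-o(1)$.
\end{cor}
\begin{proof}
Let $L\ge32$. With probability $1-o(1)$, the first batch puts at least $9b/16$ balls into the second half of the ranks, so $\Gap(b)\ge L/8$. The larger of this bound and that of Proposition~\ref{pro:lower} is $\Omega(L\log\frac{2n}k)$. If $L<32$, this term is $O(\log n)$.

By \cite[Proposition~7.3]{LS22}, for any $b\ge1$, a process with $\min_ip_i=\Omega(1/n)$ has $\Gap(m)\ge c\log n$ with probability at least $1-n^{-2}$, for some $m$ and some constant $c>0$. Completing the current batch lowers the gap by at most $L$. This gives $\Omega(\log n)$ if $L\le\frac c2\log n$. For larger $L$, the bound $L/8$ does.
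\end{proof}

Finally, we show that the leading term in Corollary~\ref{cor:mono}(i) and the time scale in Theorem~\ref{thm:main} are optimal.

\begin{obs}
Let $L\gg\log n$. (i) Under $\cC_2$, $\rng(y^1)\ge b(p_n-p_1)-o_P(1)L$. (ii) For the $(1+\beta)$-process with constant $\beta$ and odd $t\ll L$, $\Gap(tb)\ge(\beta-o_P(1))L$.
\end{obs}
\begin{proof}
Part (i) follows from $y^1=(\mu+\xi^0)^\downarrow$ and Lemma~\ref{lem:noise}. For (ii), the process without noise alternates between $0$ and $-\mu$. By Lemma~\ref{lem:sort}(i), each batch increases the expected squared distance to this orbit by at most $\sigma^2b$. So $\E\|y^t+\mu\|^2\le t\sigma^2b=o(nL^2)$, and $y^t$ has profile $\beta(1-2u)$. Now use~\eqref{eq:unif}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We determined the worst-case gap of the processes considered in~\cite{LS22} for every batch size. We also found the leading constant of the long-run gap for the standard processes. For \Two{} this constant drops from $2/3$ to $1/2$ at $b=\Theta(n^3)$.

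Several questions remain. Inside the window $b=\Theta(n^3)$ we prove only the bound of Theorem~\ref{thm:mono}; we expect a constant that interpolates between the two limits. Our long-run results use one fixed ranking per batch, and we have not extended them to random tie-breaking. We know of no closed form for $c_d$. Lastly, the $O(L+\log n)$ bound for graphical allocation on expanders in \cite[Theorem~6.3]{LS22} was deduced from $\cC_1$ and $\cC_2$ alone. Our results neither prove nor refute it.

\appendix
\section{Tools}\label{sec:tools}

\subsection{Auxiliary Probabilistic Claims}

\begin{lem}\label{lem:gauss}
Assume $\cC_2$ and $L\to\infty$. Then $\xi$ can be coupled with a vector $G$ of independent normal variables $G_i\sim N(0,\sigma^2bp_i)$ so that $\E\|\xi-\Pi G\|^2=o(nL)$.
\end{lem}
\begin{proof}
Define $Z'$ like $Z$, but from the first $N$ balls of the same i.i.d.\ sequence, where $N$ is an independent Poisson variable with mean $b$. Then
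\[
\E\|Z-Z'\|^2\le\sigma^2\E|N-b|+\|p\|^2\,\E(N-b)^2\le\sigma^2\sqrt b+CL=o(b).
\]
The $Z_i'$ are independent compound Poisson variables with rates $bp_i$. Let $\omega(\lambda)$ be the least mean square distance between such a variable of rate $\lambda$, centered, and $N(0,\sigma^2\lambda)$, over all couplings. The independent coupling gives $\omega(\lambda)\le2\sigma^2\lambda$. Since the variances agree, the central limit theorem gives $\omega(\lambda)=o(\lambda)$ as $\lambda\to\infty$. So for every fixed $\eta>0$ we have $\sum_i\omega(bp_i)\le\eta b+O(n)$, and hence this sum is $o(b)$. Couple each coordinate optimally and apply $\Pi$.
\end{proof}

The next lemma is a case of Wang's dimension-free Harnack inequality~\cite{W97}. We recall its proof by the coupling method of~\cite{ATW06}.

\begin{lem}\label{lem:harnack}
Let $X$ be a standard Brownian motion, normally reflected in a convex polytope $\cB$ of diameter $D$. For every starting point $x\in\cB$, time $r>0$ and measurable $A\subseteq\cB$,
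\[
\Pr_x[X(r)\in A]^2\le e^{D^2/r}\cdot\operatorname{vol}(A)/\operatorname{vol}(\cB).
\]
\end{lem}
\begin{proof}
Let $Y$ be the reflected process started at $x'\in\cB$, driven by the same Brownian motion and the additional drift $(X(s)-Y(s))/(r-s)$. By convexity, the reflections do not increase $\|X-Y\|$, so $\|X(s)-Y(s)\|\le D(1-s/r)$. Thus $Y(r)=X(r)$, and the drift has norm at most $D/r$. By Girsanov's theorem, the law of $Y$ has a density with respect to $\Pr_{x'}$ whose second moment is at most $e^{D^2/r}$. Cauchy--Schwarz gives $\Pr_x[X(r)\in A]^2\le e^{D^2/r}\,\Pr_{x'}[X(r)\in A]$. Now average over $x'$, using that the uniform distribution on $\cB$ is invariant.
\end{proof}

\subsection{Auxiliary Non-Probabilistic Claims}

\begin{lem}\label{lem:sort}
(i) For $1\le q\le\infty$, $\|x^\downarrow-z^\downarrow\|_q\le\|x-z\|_q$.

(ii) Let $A\in\mathbb R^n$ have increments $c_k:=A_{k+1}-A_k$ with $0\le c_1\le\dots\le c_{n-1}$. Then for all $z\in\mathbb R^n$,
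\[
\ip{z^\uparrow-z}A\ge\sum_{i<j}c_i(z_i-z_j)^+ .
\]
\end{lem}
\begin{proof}
Part (i) is the classical rearrangement inequality for convex costs. For (ii), let $P_k:=\sum_{j>k}(z_j^\uparrow-z_j)$, so that $\ip{z^\uparrow-z}A=\sum_kc_kP_k$. Fix $l$, and obtain $\tilde z$ from $z$ by sorting only the coordinates $l,\dots,n$ in non-decreasing order. The suffix sums of $\tilde z$ are at most those of $z^\uparrow$. Hence
\[
\sum_{k\ge l}P_k\ge\sum_{l\le i<j}(\tilde z_j-z_j)=\sum_{l\le i<j}\big(\max\{z_i,z_j\}-z_j\big)=\sum_{l\le i<j}(z_i-z_j)^+ .
\]
Multiply by $c_l-c_{l-1}\ge0$, where $c_0:=0$, and sum over $l$.
\end{proof}

\end{document}
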